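\documentclass[12pt]{article}
\usepackage[a4paper, total={17cm,25cm}]{geometry}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sW}{\mathsf{W}}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}[1][Proof]{\noindent\textit{#1.} }{\hfill$\Box$\par\medskip}
\numberwithin{equation}{section}

\title{Periodic billiards within ellipsoids in pseudo-Euclidean spaces: existence and uniqueness of caustics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

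\begin{abstract}
We classify the periodic billiard trajectories with non-degenerate caustics, light-like ones included, within an ellipsoid in a pseudo-Euclidean space of arbitrary signature $(k,l)$.
Their winding numbers are read off from an extremal polynomial on $k+l$ intervals.
We prove that the frequency map is an analytic embedding of each class of caustics, and give a necessary and sufficient condition for the existence of trajectories with prescribed winding numbers.
An ellipsoid realises all frequencies if and only if $k,l\le2$.
In the plane, we count the caustics of each period, prove that the Cayley polynomials of a real ellipse have only simple roots, and factor their discriminants for all periods.

\medskip\noindent
\textsc{MSC2010 numbers}: \texttt{37J35, 14H70, 41A10, 31A15, 70H06}
\end{abstract}

\tableofcontents

\section{Introduction}

Pseudo-Euclidean billiards were introduced in \cite{KT}, and a Poncelet theorem and Cayley-type conditions for ellipsoids in any signature were obtained in \cite{DR12}.
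Adabrah, Dragovi\'c and Radnovi\'c \cite{ADR} expressed periodicity in the Minkowski plane through Pell-type equations on two intervals, and recovered the numbers of reflections of the two kinds from the extremal polynomial \cite[Theorems 7.1, 7.3, 8.3]{ADR}.
Polynomial conditions in the three-dimensional Minkowski space followed in \cite{DR19c}, and the candidates for winding numbers in any signature were enumerated in \cite{AnDR}.

Those conditions test a given set of caustics.
Our aim is to solve the inverse problem: given the ellipsoid and the winding numbers, to decide whether corresponding caustics exist and how many there are.
In Euclidean spaces, uniqueness was proved in \cite{DR19a}, and existence was studied in \cite{CRR}, mainly in dimensions two and three and partly numerically.

The plan is the following.
Section \ref{sec:confocal} attaches a system of $d=k+l$ intervals to each trajectory, and divides the sets of caustics into $3\cdot2^{d-2}$ classes.
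In Section \ref{sec:periodic}, we extend the cited theorems of \cite{ADR} to every dimension and signature (Theorem \ref{th:periodic}).
Section \ref{sec:caustics} contains the main results.
Within a class, the winding numbers determine the caustics, even when the class contains space-like, time-like and light-like trajectories together (Theorem \ref{th:unique}).
Space-like or time-like trajectories of a given class exist exactly when the period exceeds a threshold, which is computed from one degenerate system of intervals (Theorem \ref{th:threshold}).
Every frequency vector occurs within every ellipsoid if $k,l\le2$, while no ellipsoid has that property in the other signatures (Theorem \ref{th:onto}).
Section \ref{sec:discriminant} returns to the plane.
The discriminants of the Cayley polynomials were factored in \cite[Section 4.2]{ADR} for periods up to $8$, and a general statement was asked for there.
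Theorem \ref{th:disc} provides it.
It also shows that the roots are always simple, which was left open for Euclidean ellipses in \cite{Fie}.

Several of our tools are borrowed.
Section \ref{sec:periodic} follows the method of Jacobi and Darboux, as in \cite{ADR,DR19c}, written with the polynomials of \cite{Mum,MV}.
Equilibrium measures were used as billiard frequencies in \cite{DR19a}, and their monotonicity in the endpoints appears in \cite{Tot}.
The variation in the proof of Theorem \ref{th:unique} is familiar from isoperiodic deformations \cite{GS,DS}.
The relation between plane trees and torsion on curves is due to Pakovich \cite{Pak}; for trees with three leaves see also \cite{Zap}.

We do not treat degenerate or double caustics, nor ellipsoids with coinciding parameters $\varepsilon_ia_i$.
The threshold is given by hyperelliptic integrals of genus at most $d-2$, and we do not claim an elementary formula for it.

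\section{Confocal families of quadrics and billiards}\label{sec:confocal}

\paragraph*{The pseudo-Euclidean space} $\mathbf E^{k,l}$, with $k,l\ge1$ and $d=k+l$, is $\mathbf R^d$ with the product $\langle x,v\rangle=\sum\varepsilon_ix_iv_i$.
We take $\varepsilon_i=-1$ for $i\le l$ and $\varepsilon_i=1$ for $i>l$.
A vector is \emph{space-like}, \emph{time-like} or \emph{light-like} according as $\langle v,v\rangle$ is positive, negative or zero.

\paragraph*{Confocal families.}
For $a_1,\dots,a_d>0$, consider the quadrics
$$
\Q_\lambda\ :\ K_\lambda(x,x)=1,
\qquad
K_\lambda(x,v)=\sum_{i=1}^d\frac{x_iv_i}{a_i-\varepsilon_i\lambda},
$$
and the ellipsoid $\E=\Q_0$.
We put $e_i=\varepsilon_i/a_i$ and assume
$e_1<\dots<e_l<0<e_{l+1}<\dots<e_d$.

\paragraph*{Billiards.}
The vector $N=(e_1x_1,\dots,e_dx_d)$ is normal to $\E$ at $x$.
The reflection replaces the velocity $v$ by $v+\beta N$, where $\beta=-2\langle v,N\rangle/\langle N,N\rangle$.
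It is undefined if $N$ is light-like.
By a \emph{trajectory} we mean a doubly infinite sequence of segments for which all reflections are defined.

\paragraph*{Caustics.}
Let $\Delta(\lambda)=\prod(1-e_i\lambda)$.
To a position $x$ and a velocity $v$ we attach the polynomials
$$
\sU=\Delta\cdot(K_\lambda(x,x)-1),\quad
\sV=\Delta\cdot K_\lambda(x,v),\quad
\sW=\Delta\cdot K_\lambda(v,v),\quad
\Pol=\sV^2-\sU\sW .
$$
Here $\sU$ has the leading term of $-\Delta$, while $\deg\sV,\deg\sW\le d-1$.
At $\lambda=1/e_i$, the values of $\sU,\sV,\sW$ are $x_i^2,x_iv_i,v_i^2$, multiplied by the same non-zero constant.
Hence these polynomials determine $(x,v)$ up to reflections in the coordinate hyperplanes, and $\Delta$ divides $\Pol$.

Along a segment,
\begin{equation}\label{eq:flow}
\dot\sU=2\sV,\qquad\dot\sV=\sW,\qquad\dot\sW=0.
\end{equation}
Since $\lambda K_\lambda(N,z)=K_\lambda(x,z)-\langle N,z\rangle$, the reflection acts by
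\begin{equation}\label{eq:reflection}
(\sU,\sV,\sW)\mapsto\left(\sU,\ \sV+\frac{\beta}{\lambda}\sU,\ \sW+\frac{2\beta}{\lambda}\sV+\frac{\beta^2}{\lambda^2}\sU\right).
\end{equation}
So $\Pol$ is constant along a trajectory.
We have $\Pol(0)>0$, and we scale the velocity so that
$$
\Pol(\lambda)=\Delta(\lambda)\prod_{j=1}^{d-1}(1-\mu_j\lambda).
$$
The quadrics $\Q_{1/\mu_j}$ touch the lines containing the segments, and are the \emph{caustics}.
They are \emph{non-degenerate} if the $\mu_j$ differ from each other and from all $e_i$; we assume this from now on.
The value $\mu_j=0$ is allowed.
Comparing the coefficients of $\lambda^{2d-1}$ gives $\langle v,v\rangle=\prod\mu_j/\prod e_i$, so that value corresponds to light-like trajectories.
We write
$$
\Pi(s)=s\prod_{i=1}^d(s-e_i),\qquad M(s)=\prod_{j=1}^{d-1}(s-\mu_j),\qquad R(s)=\Pi(s)M(s)=s^{2d}\Pol(1/s).
$$

\paragraph*{Bands and gaps.}
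For real $\mu_1<\dots<\mu_{d-1}$, let $f_1\le\dots\le f_d$ be the numbers $0,\mu_1,\dots,\mu_{d-1}$.
The \emph{band} $E_j$ is the closed interval with endpoints $e_j$ and $f_j$.

\begin{definition}
The vector $\mu$ is \emph{admissible} if $\{f_l,f_{l+1}\}=\{0,\mu_l\}$ and the bands have positive lengths and are disjoint, except that $E_l\cap E_{l+1}=\{0\}$ when $\mu_l=0$.
Its \emph{class} is the sequence of signs $\sigma_j=\sign(f_j-e_j)$.
\end{definition}

The only restriction on a class is $(\sigma_l,\sigma_{l+1})\ne(-,+)$, so there are $3\cdot2^{d-2}$ classes.
The admissible vectors of class $\sigma$ form a non-empty open convex set $\Lambda_\sigma\subset\mathbf R^{d-1}$.
Space-like, light-like and time-like trajectories have $\mu_l<0$, $\mu_l=0$ and $\mu_l>0$ respectively.
Thus the classes with $(\sigma_l,\sigma_{l+1})=(-,-)$ are space-like, those with $(+,+)$ are time-like, and those with $(+,-)$ contain all three kinds.

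For admissible $\mu$, the union $E$ of the bands is the set $\{R\le0\}$.
Let $G_0,\dots,G_d$ be the closed \emph{gaps}: $G_j$ lies between $E_j$ and $E_{j+1}$, and $G_0$, $G_d$ are the two rays.
The point $0$ is an endpoint of $G_l$.
For $j\ne l$, let $J_j$ be the closure of $\{1/s:s\in G_j\}$.
These $d$ compact intervals come in the order
\begin{equation}\label{eq:order}
J_{l-1},\dots,J_0,\ J_d,\dots,J_{l+1},
\end{equation}
and are disjoint, except that $J_0\cap J_d=\{0\}$.

\paragraph*{Elliptic coordinates} of a point are the roots of $\sU$.
Part (a) of the next lemma is \cite[Theorem 2.3]{DR12} in our notation.

\begin{lemma}\label{lem:bands}
(a) The vector $\mu$ of a trajectory is admissible, and its points have elliptic coordinates $\lambda_j\in J_j$, $j\ne l$.

(b) Let $\mu$ be admissible, let $\lambda_j$ be interior points of $J_j$, and let $y_j^2=\Pol(\lambda_j)$.
Then there is a pair $(x,v)$, with $x$ inside $\E$, which has these caustics and elliptic coordinates and satisfies $\sV(\lambda_j)=y_j$.
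\end{lemma}
\begin{proof}
(a) If $\sU(c)$ vanished along a segment for a root $c$ of $\Pol$, then \eqref{eq:flow} would make $c$ a double root.
So $\sU$ and $\Pol$ are coprime at all but finitely many points of each segment, and by continuity it suffices to consider such a point inside $\E$.
There all $x_i\ne0$, and $\sum x_i^2/(a_i(s-e_i))-1/s$ has a zero $s_j=1/\lambda_j$ in each interval $(e_j,e_{j+1})$, $j\ne l$, where $e_0=-\infty$ and $e_{d+1}=+\infty$.
We have $R(s_j)>0$, since $\Pol(\lambda_j)=\sV(\lambda_j)^2$.
The polynomial $\Pi$ has three roots between $s_{l-1}$ and $s_{l+1}$, and one between any other two neighbouring $s_j$.
Hence $M$ has exactly one root in each of these $d-1$ intervals.
It follows that $\mu$ is admissible and $s_j\in G_j$.

(b) Let $\sU$ have the roots $\lambda_j$ and the leading term of $-\Delta$.
The roots of $\sU$ and $\Delta$ interlace as in (a), so the partial fraction expansion of $\sU/\Delta$ is $K_\lambda(x,x)-1$ for a real point $x$ inside $\E$ with non-zero coordinates.
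Find $\sV$ by interpolation, and $v$ from $\sV/\Delta=K_\lambda(x,v)$.
Then $\sV^2-\sU\sW$ and $\Pol$ have degree less than $2d$ and agree at the $2d$ points $\lambda_j$, $1/e_i$.
\end{proof}

\section{Periodic trajectories and extremal polynomials}\label{sec:periodic}

\subsection{Winding numbers}

Put $y_j=\sV(\lambda_j)$, so that $y_j^2=\Pol(\lambda_j)$.
By \eqref{eq:flow},
\begin{equation}\label{eq:dubrovin}
\dot\lambda_j=-\frac{2y_j}{\sU'(\lambda_j)},\qquad
\dot y_j=-\frac{\Pol'(\lambda_j)}{\sU'(\lambda_j)}.
\end{equation}
At a vertex, $\sU(0)=0$ and $\sU'(0)=\langle N,N\rangle$.
So the normal is light-like exactly when $\lambda_0=\lambda_d=0$, and otherwise just one of these two coordinates vanishes.
By \eqref{eq:reflection}, the reflection changes the sign of the corresponding $y_j$ and preserves the others.

Let $\Gamma_j$ be the curve $y^2=\Pol(\lambda)$, $\lambda\in J_j$, where for $j=0,d$ we identify the points $(0,\pm1)$.
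Each $\Gamma_j$ is a circle.
The right-hand sides of \eqref{eq:dubrovin} never vanish together, and the signs $\eta_j=\sign\sU'(\lambda_j)$ are constant and alternate along \eqref{eq:order}.
Therefore $(\lambda_j,y_j)$ moves strictly monotonically around $\Gamma_j$.

\begin{definition}
A trajectory is \emph{$n$-elliptic periodic} if the functions $\lambda_j(t)$ have a common period which contains $n$ reflections.
Its \emph{winding number} $m_j$, $j\ne l$, is the number of turns around $\Gamma_j$ in that period. We set $m_l=0$.
\end{definition}

The period need not be minimal.
Note that $n=m_0+m_d$, where $m_0$ and $m_d$ count the reflections of the two kinds.

For a time interval, let $\rho_j$ be the measure $d\lambda/\sqrt{\Pol(\lambda)}$ on $J_j$, multiplied by the number of passages of $\lambda_j$ through $\lambda$.
One turn contributes $\delta_j=2\,d\lambda/\sqrt{\Pol(\lambda)}$.
For polynomials $g$ of degree at most $d-2$, Lagrange's identity $\sum g(\lambda_j)/\sU'(\lambda_j)=0$ and \eqref{eq:dubrovin} give
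\begin{equation}\label{eq:abel}
\sum_{j\ne l}\eta_j\int_{J_j}g\,d\rho_j=0,\qquad\deg g\le d-2.
\end{equation}

\begin{lemma}\label{lem:sign}
Suppose that absolutely continuous measures $\rho_j$ on $J_j$, each of them non-negative or non-positive, satisfy \eqref{eq:abel}.
If one of them is zero, then all of them are.
\end{lemma}
\begin{proof}
At most $d-1$ of them are non-zero, so there is $g$ of degree at most $d-2$ which has the sign of $\eta_j\rho_j$ inside each of the corresponding intervals.
\end{proof}

\subsection{The frequency map}

Let $\omega_E$ be the equilibrium measure of $E$, see \cite{ST}, and put
$$
\omega_j=\omega_E(E_j),\qquad\Omega_j=\omega_1+\dots+\omega_j,\qquad\Omega_0=0.
$$
The \emph{frequency map} $\mu\mapsto\omega=(\omega_1,\dots,\omega_d)$ takes values in the open simplex $\Sigma=\{\omega_j>0,\ \sum\omega_j=1\}$.
In the upper half-plane, consider
$$
\Theta(z)=\int\log(z-s)\,d\omega_E(s)-\log\operatorname{cap}E-i\pi(1-\Omega_l).
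$$
Its real part is the Green function of $E$.
So $\Theta$ is continuous up to the real line, imaginary on $E$, and $\operatorname{Im}\Theta=\pi(\Omega_l-\Omega_j)$ on $G_j$.
We take $\sqrt{R(z)}\sim z^d$; this root is imaginary on $E$ and has the sign $(-1)^{d-j}$ on $G_j$.
It is classical that $\Theta'=\kappa/\sqrt R$, where $\kappa$ is monic of degree $d-1$, with one zero in each bounded gap.
That zero is an interior point, unless the gap is a single point.

The function $h=\Theta/\sqrt R$ is real on $E\cup G_l$ and is $O(|z|^{-d}\log|z|)$ at infinity.
Its singularities are at most inverse square roots: if $\mu_l=0$, then $\Theta$ is analytic and vanishes at the double zero of $R$.
Cauchy's formula and Cauchy's theorem give
\begin{equation}\label{eq:cauchy}
h(z)=\sum_{j\ne l}(\Omega_l-\Omega_j)\int_{G_j}\frac{ds}{(s-z)\sqrt{R(s)}},
\qquad
\sum_{j\ne l}(\Omega_l-\Omega_j)\int_{G_j}\frac{s^{d-2}g(1/s)\,ds}{\sqrt{R(s)}}=0,
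\end{equation}
for $\deg g\le d-2$.
Substitute $s=1/\lambda$ in the second relation.
The terms acquire the signs $(-1)^j$ for $j<l$ and $(-1)^{d-j+1}$ for $j>l$, which alternate along \eqref{eq:order}.
Hence
\begin{equation}\label{eq:mean}
\text{the measures }\ \rho_j=|\Omega_j-\Omega_l|\,\delta_j\ \text{ satisfy \eqref{eq:abel}.}
\end{equation}

\begin{theorem}\label{th:periodic}
Let $\mu$ be admissible, of class $\sigma$.
Then there are trajectories with these caustics, and for each $n\ge1$ the following are equivalent:
\begin{itemize}
\item[(a)] one of them is $n$-elliptic periodic;
\item[(b)] all of them are $n$-elliptic periodic;
\item[(c)] all $n_j=n\omega_j$ are integers;
\item[(d)] there are real polynomials $\hat p_n$, $\hat q_{n-d}$ of degrees $n$, $n-d$ such that $\hat p_n^2-R\,\hat q_{n-d}^2=1$.
\end{itemize}
In that case $\hat p_n$ has $n_j-1$ extremal points inside $E_j$, and
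\begin{equation}\label{eq:winding}
m_j=n_{j+1}+\dots+n_l\quad(j<l),\qquad m_j=n_{l+1}+\dots+n_j\quad(j>l).
\end{equation}
After $n$ reflections, $x_i$ is multiplied by $(-1)^{m_{i-1}}$ if $\sigma_i=+$, and by $(-1)^{m_i}$ if $\sigma_i=-$.
The trajectories are $n$-periodic if and only if all these $d$ signs are positive.
\end{theorem}
\begin{proof}
For existence, we have to avoid light-like normals.
The sums $\sum_j\eta_j\int\lambda^i|d\lambda|/\sqrt{\Pol}$, $0\le i\le d-2$, define a map from the product of the universal covers of the $\Gamma_j$ to $\mathbf R^{d-1}$.
By \eqref{eq:abel} it is constant along the motion.
It is a submersion where all $\lambda_j$ are interior, by the Vandermonde determinant.
The set $\lambda_0=\lambda_d=0$ is a countable union of $(d-2)$-dimensional planes on which the map is smooth, so its image has measure zero.
Hence almost all initial data from Lemma \ref{lem:bands}(b) generate trajectories.

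(a)$\Rightarrow$(c).
The measures $m_j\delta_j$ satisfy \eqref{eq:abel}.
By \eqref{eq:mean} and Lemma \ref{lem:sign}, the $m_j$ are proportional to $|\Omega_j-\Omega_l|$, and the factor is $m_0+m_d=n$.
This gives (c) and \eqref{eq:winding}.

(c)$\Rightarrow$(b).
Define $m_j$ by \eqref{eq:winding}.
Starting from an interior point of any trajectory, there are infinitely many turns around $\Gamma_i$ for some $i\in\{0,d\}$.
Stop after exactly $m_i$ of them.
Each measure $\rho_j-m_j\delta_j$ has a constant sign, and the $i$-th is zero.
By Lemma \ref{lem:sign} they all vanish, so all the points $(\lambda_j,y_j)$ have returned.
They determine $\sU$, $\sV$, $\sW$.
Thus $(x,v)$ has returned up to reflections in the coordinate hyperplanes, which are symmetries of the billiard.
Obviously (b) implies (a).

(c)$\Leftrightarrow$(d).
This is classical, see \cite{KLN}; we recall the argument since $R$ may have a double zero.
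Under (c), the functions $\cosh n\Theta$ and $\sqrt R\sinh n\Theta$ are real on $\mathbf R$, so they extend to polynomials.
As $\sinh n\Theta$ vanishes at the zeros of $R$, the second polynomial is divisible by $R$, and (d) follows.
Under (d), choose the sign of $\hat q_{n-d}$ so that $\Phi=\hat p_n+\hat q_{n-d}\sqrt R$ grows as $z^n$.
It has no zeros and has modulus $1$ on $E$, so $\Phi$ is a constant multiple of $e^{n\Theta}$.
Since $\Phi=\pm1$ at the zeros of $R$, we get (c) and $\hat p_n=\pm\cosh n\Theta$.
Along $E_j$, the function $n\operatorname{Im}\Theta$ changes monotonically by $\pi n_j$, which gives the number of extremal points.

Finally, $x_i=0$ exactly when an elliptic coordinate equals $1/e_i$.
At such a moment $v_i\ne0$, since $1/e_i$ is a simple root of $\Pol$, and a simultaneous reflection does not alter $v_i$.
So $x_i$ changes sign.
The point $e_i$ is an endpoint of $G_{i-1}$ if $\sigma_i=+$ and of $G_i$ if $\sigma_i=-$, so there are respectively $m_{i-1}$ or $m_i$ changes of sign in a period.
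\end{proof}

We call $(n_1,\dots,n_d)$ the \emph{partition} of the trajectory.
By \eqref{eq:winding}, prescribing it is the same as prescribing winding numbers $m_0>\dots>m_l=0<\dots<m_d$.

\section{Caustics with prescribed winding numbers}\label{sec:caustics}

We now also consider systems of bands in which neighbours may touch.
We use two standard properties of equilibrium measures, see \cite{ST}.
\begin{itemize}
\item[(P1)] If $K\subsetneq K'$ are finite unions of intervals of positive length, then $\omega_K(I)>\omega_{K'}(I)$ for each interval $I\subseteq K$ of positive length. Indeed, $\omega_K$ is the balayage of $\omega_{K'}$ onto $K$.
\item[(P2)] The $\omega_j$ are continuous in the endpoints as long as some band has positive length, and a band of zero length has measure zero. By rescaling, a bounded band has measure tending to zero when another band, with one endpoint fixed, becomes infinitely long.
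\end{itemize}

\begin{lemma}\label{lem:compare}
Let $(E_j)$ and $(E_j')$ be different systems of bands of positive length, and $S$ a non-empty proper subset of $\{1,\dots,d\}$.
If $E_j\subseteq E_j'$ for $j\in S$ and $E_j\supseteq E_j'$ for $j\notin S$, then
$\sum_{j\in S}\omega_j<\sum_{j\in S}\omega_j'$.
\end{lemma}
\begin{proof}
Put $E_j''=E_j\cap E_j'$.
By (P1), $\sum_{j\in S}\omega_j\le\sum_{j\in S}\omega_j''$ and $\sum_{j\notin S}\omega_j'\le\sum_{j\notin S}\omega_j''$, and at least one of the inequalities is strict.
Add them.
\end{proof}

\subsection{Uniqueness}

\begin{theorem}\label{th:unique}
For each class $\sigma$, the frequency map is a real-analytic diffeomorphism of $\Lambda_\sigma$ onto an open subset of $\Sigma$.
In particular, each class contains at most one set of caustics with given winding numbers.
\end{theorem}
\begin{proof}
Take $\mu\ne\mu'$ in $\Lambda_\sigma$.
The bands $E_j$, $E_j'$ start at $e_j$ in the same direction, so one contains the other.
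We may assume that $S=\{j:E_j\subsetneq E_j'\}$ is non-empty.
One of the bands of $\mu$ is $[e_l,0]$ or $[0,e_{l+1}]$, and its index is not in $S$, because $f_l'\le0\le f_{l+1}'$.
Lemma \ref{lem:compare} gives $\omega\ne\omega'$.

By Lemma \ref{lem:sign}, the linear relations \eqref{eq:mean} determine the numbers $|\Omega_j-\Omega_l|$ up to a factor, which is fixed by $\Omega_d-\Omega_0=1$.
Their coefficients are analytic on $\Lambda_\sigma$, also at $\mu_l=0$.
So $\omega$ is analytic in $\mu$, and by \eqref{eq:cauchy} so are $\Theta$ and $\kappa$.
Near a zero $c\in G_j$ of $R$ we have
$$
\Theta=i\pi(\Omega_l-\Omega_j)+h_c\sqrt R,\qquad h_c(c)\ne0,
$$
with $h_c$ analytic in $(z,\mu)$.
For a simple zero, this follows by integrating $\kappa/\sqrt R$.
For the double zero $c=0$, we have $h_c=h$, which is analytic by \eqref{eq:cauchy}, and $h(0)\ne0$ since $\kappa$ has a simple zero there.

Let a dot now denote differentiation in a direction $\dot\mu$ for which $\dot\omega=0$.
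Then $T=\dot\Theta\sqrt R$ is real on the bands and the gaps, and $T=O(z^d)$ at infinity.
Near $c$,
$$
T=\Pi\cdot\big(M\dot h_c+\tfrac12\dot Mh_c\big).
$$
So $T$ extends to a polynomial of degree at most $d$ which vanishes at the $d+1$ roots of $\Pi$.
Thus $T=0$.
Taking $c=\mu_j$, we obtain $\dot M(\mu_j)=0$, that is $\dot\mu_j=0$ for all $j$.
\end{proof}

\subsection{Existence}

\begin{theorem}\label{th:onto}
Let $\E$ be any ellipsoid as in Section \ref{sec:confocal}.
\begin{itemize}
\item[(a)] The frequency map sends $\Lambda_\sigma$ onto $\Sigma$ if and only if $(\sigma_j,\sigma_{j+1})=(-,+)$ for all $j\ne l$, $0<j<d$.
There are three such classes in $\mathbf E^{1,1}$, two in $\mathbf E^{2,1}$ and in $\mathbf E^{1,2}$, and one in $\mathbf E^{2,2}$.
\item[(b)] If $\max(k,l)\ge3$, then a non-empty open subset of $\Sigma$ is omitted by all classes.
\end{itemize}
\end{theorem}
\begin{proof}
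(a) The condition says that $G_j=[e_j,e_{j+1}]$ for those $j$.
Suppose it holds, and take a sequence in $\Lambda_\sigma$ whose frequencies converge in $\Sigma$.
Each term has a band equal to $[e_l,0]$ or $[0,e_{l+1}]$.
By (P2), the lengths of all bands are bounded above, and then also away from zero.
The only gap which can close in the limit is $G_l$, at $\mu_l=0$, and that is admissible.
So a subsequence converges in $\Lambda_\sigma$.
The image is thus closed in $\Sigma$, and it is open by Theorem \ref{th:unique}.

If the condition fails for $j$, then one of $E_j$, $E_{j+1}$ always lies in $I=[e_j,e_{j+1}]$.
By Lemma \ref{lem:compare} and (P1), its measure is at most the larger of the equilibrium measures of $I$ in $I\cup[e_l,0]$ and in $I\cup[0,e_{l+1}]$.
That bound is less than $1$.

(b) If $k\ge3$, then $E_{l+2}\subset I=[e_{l+1},e_{l+3}]$ in every class, and the same bound applies to $\omega_{l+2}$.
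The case $l\ge3$ is symmetric.
\end{proof}

\begin{corollary}\label{cor:count}
For any ellipse in the Minkowski plane and $n\ge3$, the number of caustics, the one at infinity included, whose trajectories have minimal period $n$ equals
$$
\varphi(n)\ \text{ for odd }n,\qquad2\varphi(n)\ \text{ for }n\equiv2\ (\mathrm{mod}\ 4),\qquad\tfrac32\varphi(n)\ \text{ for }n\equiv0\ (\mathrm{mod}\ 4),
$$
where $\varphi$ is Euler's function.
\end{corollary}
\begin{proof}
Each of the $\varphi(r)$ coprime partitions $r=n_1+n_2$ occurs once in each of the classes $(-,-)$, $(+,+)$, $(+,-)$.
By Theorem \ref{th:periodic}, closing after $r$ reflections requires respectively that $n_2$, $n_1$, or both be even.
So for odd $r$ the three minimal periods are $r$, $2r$, $2r$, and for even $r$ they all equal $2r$.
\end{proof}

We turn to an arbitrary class.
A \emph{type} $\tau$ is the space-like or the time-like part $\Lambda_\tau$ of some $\Lambda_\sigma$, when that part is non-empty.
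Within a type, one band $E_*$ is fixed: $E_{l+1}=[0,e_{l+1}]$ in the space-like case, and $E_l=[e_l,0]$ in the time-like case.
The lengths $t_j>0$ of the other bands are coordinates on $\Lambda_\tau$, subject only to the condition that all gaps have positive length.
In particular, shortening these bands does not lead out of $\Lambda_\tau$.
A limit of such systems is \emph{critical} if all $t_j>0$ and some gap is a point.
Light-like caustics are the critical systems in which only $G_l$ is a point.
If a type has no critical systems, then it is one of the classes from Theorem \ref{th:onto}(a).

\begin{theorem}\label{th:threshold}
Fix an ellipsoid, a type $\tau$, and positive numbers $n_j$, $j\ne*$. Put
$$
\nu=\inf_{\Lambda_\tau}\ \max_{j\ne*}\ \frac{n_j}{\omega_j}.
$$
\begin{itemize}
\item[(a)] For $n_*>0$ and $n=n_1+\dots+n_d$, caustics of type $\tau$ with frequencies $(n_1/n,\dots,n_d/n)$ exist if and only if $n>\nu$.
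Their lengths $t_j$ decrease as $n_*$ grows.
\item[(b)] If $\tau$ has critical systems, then exactly one of them has $(\omega_j)_{j\ne*}$ proportional to $(n_j)_{j\ne*}$.
For that system, $\nu=n_j/\omega_j$.
\end{itemize}
\end{theorem}
\begin{proof}
All indices below are different from $*$.
For two systems, each of them critical or in $\Lambda_\tau$,
\begin{equation}\label{eq:isotone}
\omega_j\le\omega_j'\ \text{ for all }j\quad\Longrightarrow\quad t_j\le t_j'\ \text{ for all }j.
\end{equation}
Otherwise, Lemma \ref{lem:compare} with $S=\{j:t_j'<t_j\}$ gives $\sum_S\omega_j'<\sum_S\omega_j$.

(a) Let $n>\nu$, and choose $t'\in\Lambda_\tau$ with $\omega_j(t')>n_j/n$ for all $j$.
By (P2), the set
$$
\{t:\ 0\le t_j\le t_j',\ \ \omega_j(t)\ge n_j/n\ \text{ for all }j\}
$$
is compact, non-empty, and contained in $\Lambda_\tau$.
Take a point of it with minimal $\sum t_j$.
If $\omega_i>n_i/n$ there, we could shorten $E_i$ slightly, and by (P1) the other $\omega_j$ would increase.
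That contradicts minimality, so $\omega_j=n_j/n$ for all $j$.

Conversely, if these frequencies are attained on $\Lambda_\tau$, then so are slightly larger ones, by Theorem \ref{th:unique}.
Hence $n>\nu$.
The monotonicity follows from \eqref{eq:isotone}.

(b) Note that $\nu\ge\sum_{j\ne*}n_j$.
Let the real parameter $n$ decrease to $\nu$, so that the lengths found in (a) increase.
Since a gap can close, some band $E_i$ is directed towards a neighbour, and therefore stays bounded.
Its measure $n_i/n$ is bounded away from zero, so by (P2) all lengths stay bounded.
The limit system has $\omega_j=n_j/\nu$.
By (a) it is not in $\Lambda_\tau$, so it is critical.

Suppose two critical systems satisfy $\omega_j=\theta\omega_j'$ with $\theta\le1$.
By \eqref{eq:isotone}, $t_j\le t_j'$, with equality if $\theta=1$.
If $\theta<1$, all these inequalities are strict, since $t_j=t_j'$ would imply $\omega_j\ge\omega_j'$ by (P1).
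But then all gaps of $t$ have positive length, which is a contradiction.
\end{proof}

\begin{example}
In $\mathbf E^{2,1}$, the class $(+,+,-)$ has the bands $[e_1,0]$, $[e_2,f_2]$, $[f_3,e_3]$.
All its critical systems fill the same set $K=[e_1,0]\cup[e_2,e_3]$.
So a partition occurs if and only if $n_1/n>\omega_K([e_1,0])$.
The partition $(2,1,1)$ gives $4$-periodic trajectories, which therefore exist in this class exactly when the first interval of $K$ is the shorter one: $1/a_1+1/a_2<1/a_3$.
\end{example}

\begin{remark}
By Theorem \ref{th:unique}, at most $3\cdot2^{d-2}$ sets of caustics share a partition. This bound is attained.
Take $e_l\ne-e_{l+1}$.
The three planar systems with frequencies $(1/2,1/2)$ are then not light-like.
Place the other $e_j$ outside their convex hulls.
In each planar system, lengthen the variable band slightly, and add very short bands at the other $e_j$, in any directions.
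Theorem \ref{th:threshold}(a) shows that $(2,\dots,2,2r,2r,2,\dots,2)$, with $n_l=n_{l+1}=2r$, occurs in every class for large $r$.
\end{remark}

If the ellipsoid may vary, there is no obstruction.

\begin{theorem}\label{th:some}
Given a class, a kind of trajectories (space-like, time-like or light-like) present in it, and positive integers $n_1,\dots,n_d$, some ellipsoid has such trajectories with that partition.
\end{theorem}
\begin{proof}
Let $\xi_1<\dots<\xi_{n-1}$ be the critical points of the Chebyshev polynomial $T_n$, where $n=\sum n_j$.
The map which sends a polynomial of degree $n$ to its critical values has the surjective differential $\dot P\mapsto(\dot P(\xi_i))$ at $T_n$.
So there is a real $P$ near $T_n$ whose critical values with indices $n_1+\dots+n_j$, $0<j<d$, have modulus greater than $1$, while the others equal $\pm1$.
In the light-like case, we leave the value for $j=l$ unchanged, and regard its critical point as the gap $G_l$.
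The set $\{|P|\le1\}$ then consists of $d$ bands, with $n_j-1$ extremal points inside the $j$-th one.
Move the origin to the left end of $E_{l+1}$ in the space-like case, and to the right end of $E_l$ otherwise.
Let $e_j$ be the left end of $E_j$ if $\sigma_j=+$ and its right end if $\sigma_j=-$, and put $a_j=1/|e_j|$.
The remaining endpoints define an admissible $\mu$, and $P$ satisfies Theorem \ref{th:periodic}(d).
\end{proof}

\begin{corollary}
Integers $m_0>\dots>m_l=0<\dots<m_d$ are the winding numbers of a closed space-like trajectory within some ellipsoid if and only if no two consecutive ones are odd and $m_{l+1}$ is even.
For time-like trajectories, $m_{l+1}$ is replaced by $m_{l-1}$, and for light-like ones both must be even.
The least periods are $d+1$, $d+1$ and $d+2$ respectively.
\end{corollary}
\begin{proof}
These are the conditions under which a class of the given kind makes all signs in Theorem \ref{th:periodic} positive.
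\end{proof}

Thus all the sequences enumerated in \cite[Section 3]{AnDR} do occur.

\section{Cayley-type conditions and their discriminants}\label{sec:discriminant}

Consider the expansions, with $B_0=C_0=1$,
$$
\sqrt{(1-px)(1-qx)(1-\mu x)}=\sum B_ix^i,\qquad
\sqrt{\frac{(1-px)(1-qx)}{1-\mu x}}=\sum C_ix^i,
$$
and define $H_n(\mu;p,q)$, for $n\ge3$, by
$$
H_{2m}=\det(B_{i+j+1})_{i,j=1}^{m-1},\qquad H_{2m+1}=\det(C_{i+j})_{i,j=1}^{m}.
$$
For the ellipse $\mathsf x^2/a+\mathsf y^2/b=1$ in the Minkowski plane and the caustic with parameter $\gamma$, the condition for $n$-periodicity is $H_n(1/\gamma;1/a,-1/b)=0$ \cite[Theorem 3.3]{ADR}.
The Euclidean plane corresponds to $p,q>0$ \cite{DR19b}.

The polynomial $H_n$ is homogeneous of degree
$$
D=\frac{n^2-1}4\quad(n\text{ odd}),\qquad D=\frac{n^2}4-1\quad(n\text{ even}).
$$
The coefficient of $\mu^D$ is non-zero, since up to sign it is a Hankel determinant of moments of a positive density on $[0,1]$.
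The polynomials studied in \cite[Section 4.2]{ADR} are, up to constant factors,
$$
\mathsf G_D(\gamma,a,b)=(ab\gamma)^DH_n(1/\gamma;1/a,-1/b).
$$

An \emph{$n$-tripod} is a plane tree with $n$ edges and exactly three leaves, which are numbered, such that the lengths of its three legs have the same parity.
It is given by these lengths and one of two cyclic orders, so the number of $n$-tripods is
$$
r_n=\frac{n^2-1}4\quad(n\text{ odd}),\qquad r_n=\frac{(n-2)(n-4)}4\quad(n\text{ even}).
$$
Every bicoloured plane tree is $F^{-1}[0,1]$ for a polynomial $F$ with critical values in $\{0,1\}$, which is unique up to an affine change of the variable \cite[Section 2.2]{LZ}.
For a tripod $T$, we let $F$ vanish at the centre, put the first two leaves at $0$ and $1$, and denote the third leaf by $t_T$.

\begin{theorem}\label{th:disc}
Let $n\ge3$ and $\alpha=(D(D-1)-r_n)/3$.
\begin{itemize}
\item[(a)] For all distinct non-zero real $p,q$, the $D$ complex roots $\mu$ of $H_n$ are simple.
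\item[(b)] None of the numbers $t_T$ is real, and the discriminant of $\mathsf G_D$ with respect to $\gamma$ is
$$
\mathcal D_\gamma\mathsf G_D=c_n\,(ab)^{D(D-1)+\alpha}\,(a+b)^{\alpha}\prod_T(a+t_Tb),
$$
where $c_n\ne0$ is a constant and $T$ runs over the $n$-tripods.
\end{itemize}
\end{theorem}

In particular, for every $n$ this discriminant is a power of $a$ times a polynomial in $b/a$.

For the proof, we need the polynomial equations of \cite[Theorem 7.1]{ADR} in a form which detects multiplicities.
Write $R=s(s-p)(s-q)(s-\mu)=R_1R_2$, with $R_1=s-\mu$ for odd $n$ and $R_1=R$ for even $n$.

\begin{lemma}\label{lem:ring}
Let $p,q,\mu\in\mathcal A=\mathbf C[\epsilon]/(\epsilon^r)$, with $pq(p-q)$ invertible.
Then $H_n(\mu;p,q)=0$ if and only if there are $X,Y\in\mathcal A[s]$, with invertible leading coefficients, such that
\begin{equation}\label{eq:XY}
R_1X^2-R_2Y^2=1,\qquad\deg R_1X^2=\deg R_2Y^2=n.
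\end{equation}
For $r=1$, the polynomials $X$, $Y$ are unique up to signs.
\end{lemma}
\begin{proof}
Let $f$ be the series which defines $H_n$, and $m=\lfloor n/2\rfloor$.
The kernel of the Hankel matrix corresponds to the pairs of polynomials $u$, $w$ with $\deg u\le m$, $\deg w\le n-m-2$ and $u-wf=O(x^n)$.
For such a pair, the polynomial $u^2-w^2f^2$ for even $n$, or $(1-\mu x)(u^2-w^2f^2)$ for odd $n$, has degree at most $n$.
So it equals $cx^n$.

Over $\mathbf C$, the series $f$ is not rational, so $c\ne0$ for each non-zero pair.
Hence $u(0)=w(0)\ne0$, and the kernel has dimension at most one.
Over $\mathcal A$, a matrix whose reduction has corank at most one is of zero determinant exactly when it has a kernel vector with non-zero reduction; both implications follow from the adjugate matrix.
For such a vector, $c$ is invertible, hence a square.
Substituting $x=1/s$ and rescaling gives \eqref{eq:XY}.

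Conversely, \eqref{eq:XY} gives a pair $u$, $w$ satisfying the same identity, with $u(0)^2=w(0)^2$ invertible.
After a change of sign, $u+wf$ is an invertible series, so $u-wf=O(x^n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:disc}]
Let $p,q$ be complex, $pq(p-q)\ne0$, let $\mu$ be a root of $H_n$, and let $X,Y$ solve \eqref{eq:XY}.

\emph{Step 1: first derivatives.}
Let $c$ be one of the variables $p,q,\mu$, and suppose that it enters $R_1=(s-c)\tilde R$.
By Lemma \ref{lem:ring}, $\partial H_n/\partial c=0$ if and only if \eqref{eq:XY}, with $c$ replaced by $c+\epsilon$, has a solution $X+\epsilon X_1$, $Y+\epsilon Y_1$ modulo $\epsilon^2$.
That means
$$
\tilde RX\,\big(2(s-c)X_1-X\big)=2R_2YY_1.
$$
The polynomial $\tilde RX$ is coprime to $R_2Y$ and has degree $\deg Y+1>\deg Y_1$.
So $Y_1=0$ and $X=2(s-c)X_1$.
Thus $\partial H_n/\partial c=0$ if and only if $X(c)=0$.
If $c$ enters $R_2$, the condition is $Y(c)=0$, by symmetry.

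\emph{Step 2: multiple roots are tripods.}
Suppose $\mu$ is a multiple root, so that $X=(s-\mu)Z$.
The polynomial $F=R_1X^2$ has degree $n$, and
$$
F(F-1)=s(s-p)(s-q)(s-\mu)^3(YZ)^2,\qquad\deg YZ=n-3.
$$
The right-hand side has at most $n+1$ distinct roots.
The left-hand side has at least $2n-\deg F'=n+1$.
Hence $0,p,q,\mu$ and the roots of $YZ$ are all distinct, and the critical values of $F$ lie in $\{0,1\}$.
So $F^{-1}[0,1]$ is a tree with the leaves $0,p,q$ and the centre $\mu$.
Since $F$ has equal values at the leaves, it is an $n$-tripod $T$, and $q=t_Tp$.
Conversely, the polynomial $F$ of an $n$-tripod gives a solution of \eqref{eq:XY} with $X(\mu)=0$.
As $(p,q,\mu)$ determines $F$, the pairs $(q,\mu)$ for which $\mu$ is a multiple root of $H_n(\,\cdot\,;1,q)$, $q\ne0,1$, are in bijection with the $n$-tripods.

\emph{Step 3: the leaves are not collinear.}
By the Gauss--Lucas theorem, each critical point of $F$ lies in the convex hull of the roots of $F$, and also in that of the roots of $F-1$.
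It fails to belong to at least one of these two sets of roots, so it is not an extreme point of the convex hull of their union.
The extreme points are therefore among $0,p,q$.
If $p,q$ were real, then $\mu$ and the roots $z_i$ of $F-1$ would be real.
But $F'(\mu)=F''(\mu)=0$ implies
$$
\sum_i\frac1{(\mu-z_i)^2}=-\left(\frac{F'}{F-1}\right)'(\mu)=0,
$$
which is impossible.
This proves (a), and shows that $t_T\notin\mathbf R$.

\emph{Step 4: each tripod contributes a simple zero.}
At a multiple root, $X(q)Y(q)\ne0$ by Step 2, so $\partial H_n/\partial q\ne0$ by Step 1.
If the root were at least triple, then \eqref{eq:XY} with $\mu+\epsilon$ would be solvable modulo $\epsilon^3$.
By Step 1, the solution has the form $X+\epsilon Z/2+\epsilon^2X_2$, $Y+\epsilon^2Y_2$.
With $R_1=(s-\mu)\tilde R$, the coefficient of $\epsilon^2$ gives
$$
\tilde RX\,\big(2(s-\mu)X_2-\tfrac34Z\big)=2R_2YY_2.
$$
As before $Y_2=0$, so $Z(\mu)=0$, contrary to Step 2.
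Thus exactly two roots collide, and the square of their difference has a simple zero in $q$.

\emph{Step 5: the exponents.}
We have shown that
$$
\mathcal D_\mu H_n=\mathrm{const}\cdot p^{\alpha_1}q^{\alpha_2}(p-q)^{\alpha_3}\prod_T(q-t_Tp),
$$
with a non-zero constant.
The form of \eqref{eq:XY} is preserved by translations of $s$ and by permutations of $0,p,q$.
So replacing $(p,q)$ by $(q,p)$ preserves the roots of $H_n$, and replacing it by $(-p,q-p)$ shifts them by $-p$.
As the roots are generically simple, both substitutions preserve the discriminant.
Hence $\alpha_1=\alpha_2=\alpha_3$, and they equal $\alpha$ because the total degree is $D(D-1)$.
Finally, reversing a polynomial does not change its discriminant, so $\mathcal D_\gamma\mathsf G_D=(ab)^{2D(D-1)}\mathcal D_\mu H_n$ with $p=1/a$, $q=-1/b$.
This gives (b).
\end{proof}

\begin{example}
For small periods, Theorem \ref{th:disc} gives:
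\begin{center}
\upshape
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
period $n$ & 3 & 4 & 5 & 6 & 7 & 8\\
\hline
degree $D$ & 2 & 3 & 6 & 8 & 12 & 15\\
exponent of $ab$ & 2 & 8 & 38 & 74 & 172 & 278\\
exponent of $a+b$ & 0 & 2 & 8 & 18 & 40 & 68\\
number of tripods & 2 & 0 & 6 & 2 & 12 & 6\\
\hline
\end{tabular}
\end{center}
This agrees with the computations in \cite[Section 4.2]{ADR}, where for $n=8$ the power of $a+b$ is spread over several factors.
For $n=3$ and $n=6$ the leaves form an equilateral triangle, so $t_T=e^{\pm i\pi/3}$, which explains the factor $a^2+ab+b^2$.
\end{example}

\begin{remark}
For a non-circular Euclidean ellipse, the complex caustics of $n$-periodic orbits correspond to the roots of $H_n$ other than $0,p,q$.
Their number was bounded from above in \cite{Fie}.
By Theorem \ref{th:disc}(a), it is exactly $D$ minus the number of roots of $H_n$ among $0,p,q$.
\end{remark}

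\end{document}
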